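\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Limits of the colored Jones polynomials]
{An elementary computation of the limits of the colored Jones polynomials of the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H.~Murakami and Y.~Yokota that limits of the colored Jones polynomials of the figure-eight knot determine the Neumann--Zagier potential. No quantum dilogarithm is used. The original statement fails for some parameters; we prove it wherever it is true and find what happens elsewhere.
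\end{abstract}
\maketitle

\section{Introduction}
Write $J_N(K;q)$ for the $N$-dimensional colored Jones polynomial of a knot $K\subset S^3$, taken to be $1$ for the unknot. For hyperbolic $K$, the volume conjecture \cite{Ka,MM} predicts that $|J_N(K;e^{2\pi i/N})|$ grows exponentially at the rate $\Vol(S^3\setminus K)/2\pi$. Replacing $2\pi i$ with
\[
 \xi:=u+2\pi i
\]
should correspond to deforming the hyperbolic structure \cite{Gu}. For the figure-eight knot $E$, the main theorem of Murakami and Yokota reads as follows. Here $v=v(u)$ is the logarithmic holonomy of the longitude, recalled in Section~\ref{sec:result}.

\begin{stmt}[{\cite[Theorem 2.2]{MY}}]\label{st:MY}
For all $u$ near $0$, except the nonzero elements of $\pi i\Q$, we have
\[
 \xi\lim_{N\to\infty}\frac{\log J_N(E;e^{\xi/N})}{N}=H(u),
\]
where $H$ is holomorphic, $H'=v/2+\pi i$, and $H(0)=i\Vol(S^3\setminus E)$.
\end{stmt}

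Taken literally, this is false. It fails when $\Re u<0$, and also for certain purely imaginary $u$ of Liouville type; see the Appendix. Both obstructions can be traced in Murakami's later work. The first comes from a symmetry noted in \cite{Mu13}. The second led to the erratum \cite{Mu16} to the paper on which \cite{MY} relies for imaginary $u$. In \cite{Mu26} the result is quoted for $u$ off the imaginary axis, under the standing assumption $\Re\xi\ge0$.

The main difficulty is that $J_N$ is an oscillating sum, whose terms must be interpolated holomorphically, with good bounds, before a contour can be moved. In \cite{MY} such an interpolation is assumed without construction. Later proofs obtain one from Faddeev's quantum dilogarithm. This was done by Andersen and Hansen \cite{AH} for $u=0$, and by Murakami \cite{Mu13,Mu22} for $0<u<\operatorname{arccosh}(3/2)$. Hock and Shadrin \cite{HS} extend the expansion to all orders, in complex neighborhoods of compact subintervals of that interval. The arguments of \cite{Mu22,HS} also use the methods of Ohtsuki \cite{Oh}.

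The aim of this paper is to prove Statement~\ref{st:MY} for every small $u$ for which it holds, and to settle the remaining $u$, by one elementary argument. We evaluate a single term of the sum by comparing it with the product formula for $\sin\nu t/\sin t$. We then interpolate the nearby terms by means of Newton's difference formula. These two steps replace the quantum dilogarithm, with its integral representation, functional equations and asymptotics. The rest takes place in a small rectangle, where one quadratic inequality replaces the study of level curves. We obtain the leading term only, and do not try to make the neighborhood of $0$ large.

Several ingredients are borrowed. The potential function and its critical point are those of \cite{MY}. The residue computation is the Abel--Plana formula, variants of which appear in \cite{MY,AH,Mu13}. Discarding terms by monotonicity goes back to Ekholm's proof for $u=0$ (see \cite{Mu10}). The factor $B_N$ below occurs for real $u$ in \cite{Mu13}, up to an exponential, as a ratio of quantum dilogarithms. Summation by Newton series is classical \cite{No}, and Bettin and Drappeau \cite{BD} have used summation formulas to extend $q$-products holomorphically at roots of unity.

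\section{Main result}\label{sec:result}
For $u$ near $0$ put
\begin{gather*}
 D:=\sqrt{(2\cosh u+1)(3-2\cosh u)},\\
 z:=\frac{1-2\sinh u+iD}{2},\qquad v:=2\log\bigl(z(1-z)\bigr),
\end{gather*}
with $D=\sqrt3$ and $v=0$ at $u=0$. These are the functions $z$ and $v$ of \cite{MY}. We abbreviate $J_N(E;e^{\xi/N})$ to $J_N$.

As in \cite[Remark 2.3]{MY}, the equation $\lim(\log J_N)/N=h$ means that $J_Ne^{-Nh}$ is of polynomial size: for some $d$ and all large $N$,
\begin{equation}\label{eq:def}
 N^{-d}\le|J_Ne^{-Nh}|\le N^d .
\end{equation}
If $u$ is purely imaginary, then $r:=\xi/(2\pi i)$ is real. We call such a $u$ \emph{Diophantine} if $|\sin(\pi N/r)|\ge N^{-d}$ for some $d$ and all large $N$. Equivalently, $1/r$ is irrational and is not a Liouville number.

\begin{thm}\label{thm:main}
There are a disk $U$ centered at $0$ and a holomorphic function $H$ on $U$ with
\begin{equation}\label{eq:H}
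 H'(u)=\frac v2+\pi i,\qquad H(0)=i\Vol(S^3\setminus E),\qquad H(-u)=H(u)-2\pi iu,
\end{equation}
such that $L(u):=\xi\lim_{N\to\infty}(\log J_N)/N$ behaves as follows for $u\in U$.
\begin{enumerate}
\item If $\Re u>0$ or $u=0$, then $L(u)=H(u)$.
\item If $\Re u<0$, then $L(u)=H(-u)$.
\item If $\Re u=0$ and $u\ne0$, then $L(u)$ exists if and only if $u$ is Diophantine, and in that case $L(u)=H(u)$.
\end{enumerate}
More precisely, for each $u\in U$,
\begin{equation}\label{eq:main}
 J_N=\Bigl(\frac{2\pi iN}{\xi D}\Bigr)^{1/2}\,
 \frac{e^{NH(u)/\xi}-e^{NH(-u)/\xi}}{2\sinh(u/2)}\,\bigl(1+o(1)\bigr)+O(N),
\end{equation}
where the square root is principal, and the second fraction is read as $Ne^{NH(0)/\xi}$ when $u=0$.
\end{thm}

\begin{rem}
Condition \eqref{eq:def} sees only $\Re h$, but \eqref{eq:main} gives the phase too. In cases (1) and (2) it shows that $J_{N+1}/J_N\to e^{L(u)/\xi}$, which fixes $h$ modulo $2\pi i$. For Diophantine $u$ the two exponentials have the same modulus, and both contribute to the phase.
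\end{rem}

\begin{rem}
The Neumann--Zagier potential \cite{NZ} is defined by $\Phi'=2v$ and $\Phi(0)=0$, so \eqref{eq:H} gives $\Phi(u)=4\bigl(H(u)-\pi iu-H(0)\bigr)$. In \cite[Corollary 2.4]{MY}, the volumes and Chern--Simons invariants of the Dehn surgeries are deduced from this identity and Yoshida's theorem \cite{Yo}. That formula is therefore unaffected, provided $H$ denotes the holomorphic function above.
\end{rem}

\section{Limits of the colored Jones polynomials}\label{sec:limits}
We start from the formula of Habiro and L\^e (see \cite{Ha,Ma}):
\begin{equation}\label{eq:Habiro}
 J_N(E;q)=\sum_{n=0}^{N-1}\prod_{k=1}^{n}\bigl(q^N+q^{-N}-q^k-q^{-k}\bigr).
\end{equation}
Put $\theta:=u/(2i)$ and $\omega:=\pi+\theta=\xi/(2i)$. Then $J_N=\sum_{n=0}^{N-1}A_n$, where
\begin{gather*}
 A_n:=\prod_{k=1}^ng(k/N),\\
 g(x):=2\cos2\theta-2\cos2\omega x=4\sin(\omega x+\theta)\sin(\omega x-\theta).
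\end{gather*}
The Lobachevsky function $\Lambda(t):=-\int_0^t\log(2\sin s)\,ds$, with the principal logarithm, is holomorphic for $0<\Re t<\pi$ and satisfies $\Lambda(\pi-t)=-\Lambda(t)$. For $x$ near $5/6$ and $u$ near $0$ define
\[
 F(x):=-\frac{\Lambda(\omega x+\theta)+\Lambda(\omega x-\theta)}{\omega},
 \qquad\text{so that}\qquad e^{F'(x)}=g(x).
\]
Let $\alpha=\alpha(u)$ be the solution near $5\pi/6$ of $2\cos2\alpha=2\cosh u-1$. It is holomorphic and even in $u$, and $2\sin2\alpha=-D$. At $x_*:=\alpha/\omega$ we have $g(x_*)=1$, and so
\[
 F'(x_*)=0,\qquad F''(x_*)=g'(x_*)=-2\omega D .
\]
(The first value is a multiple of $2\pi i$, is continuous in $u$, and vanishes at $u=0$.)

When $u=0$ we have $x_*=5/6$, $F(x_*)=2\Lambda(\pi/6)/\pi>0$ and $F''(x_*)=-2\sqrt3\pi=-10.88\ldots$. Moreover $g(x)=4\sin^2\pi x$ then takes the value $1$ on $[0,1]$ only at $1/6$ and $5/6$, with nonzero derivative. By continuity we can fix first $\delta\in(0,1/200)$, and then a disk $U\subset\{|u|<1/10\}$ centered at $0$, so that the following hold for $u\in U$.
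\begin{enumerate}
\item[(a)] $F$ is holomorphic, with $|F''+11|\le1$, on a neighborhood of the disk $|x-5/6|\le20\delta$.
\item[(b)] $|x_*-5/6|\le\delta/4$ and $\Re F(x_*)>0$.
\item[(c)] For some $c$ near $1/6$, we have $|g|<1$ on $[0,c)$, $|g|>1$ on $(c,5/6-\delta/2]$, and $|g|<1$ on $[5/6+\delta/2,1]$.
\end{enumerate}
From now on $u\in U$ is fixed and $N$ is large. Put
\begin{gather*}
 n_0:=\lfloor(5/6-\delta)N\rfloor,\qquad n_1:=\lfloor(5/6+\delta)N\rfloor,\qquad x_n:=\frac{n+1/2}{N},\\
 B_N:=\frac{\sin(\pi N\theta/\omega)}{\sin\theta}=\frac{\sinh(\pi iNu/\xi)}{\sinh(u/2)},
\end{gather*}
with $B_N:=N$ when $u=0$. We use the midpoint rule in the form
\begin{equation}\label{eq:mid}
 \phi(x)=N\int_{x-1/(2N)}^{x+1/(2N)}\phi(s)\,ds+O\bigl(N^{-2}\max|\phi''|\bigr).
\end{equation}

We begin with a single term.

\begin{lem}\label{lem:term}
We have $A_{n_0}=B_N\exp\bigl(NF(x_{n_0})+O(1/N)\bigr)$.
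\end{lem}

\begin{proof}
Put $\nu:=2n_0+1$. Then
\begin{equation}\label{eq:sine}
 \prod_{k=1}^{n_0}4\sin\Bigl(\frac{\pi k}{\nu}+t\Bigr)\sin\Bigl(\frac{\pi k}{\nu}-t\Bigr)=\frac{\sin\nu t}{\sin t},
\end{equation}
because both sides are monic polynomials of degree $n_0$ in $2\cos2t$ with the same roots. Let $\lambda:=\pi N/(\omega\nu)=\pi/(2\omega x_{n_0})$, which is close to $3/5$. The function
\[
 \rho(s):=\log\frac{\sin s}{\sin\lambda s},\qquad\rho(0)=-\log\lambda,
\]
is even and holomorphic for $|s|<\pi$, and $\rho''$ is bounded on $|s|\le3$ independently of $N$. Substitute $\sin s=e^{\rho(s)}\sin\lambda s$ in each factor of $A_{n_0}$, and apply \eqref{eq:sine} with $t=\lambda\theta$. This gives
\begin{align*}
 A_{n_0}&=\frac{\sin(\pi N\theta/\omega)}{\sin\lambda\theta}
 \exp\sum_{k=1}^{n_0}\Bigl(\rho\bigl(\tfrac{\omega k}{N}+\theta\bigr)+\rho\bigl(\tfrac{\omega k}{N}-\theta\bigr)\Bigr)\\
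 &=B_N\exp\sum_{k=-n_0}^{n_0}\rho\bigl(\tfrac{\omega k}{N}+\theta\bigr),
\end{align*}
where the quotient is read as its limit if $\theta=0$. Put $\beta_\pm:=\omega x_{n_0}\pm\theta$, so that $|\beta_\pm|<3$. By \eqref{eq:mid}, the last sum is, up to $O(1/N)$,
\[
 \frac N\omega\int_{-\beta_-}^{\beta_+}\rho(s)\,ds
 =\frac N\omega\sum_\pm\int_0^{\beta_\pm}\rho(s)\,ds
 =\frac N\omega\sum_\pm\Bigl(-\Lambda(\beta_\pm)+\frac{\Lambda(\lambda\beta_\pm)}{\lambda}\Bigr).
\]
Since $\lambda\beta_\pm=\pi/2\pm\lambda\theta$, the two terms $\Lambda(\lambda\beta_\pm)$ cancel. What remains is $NF(x_{n_0})$.
\end{proof}

The next lemma says that partial sums of a small holomorphic function are values of a small polynomial.

\begin{lem}\label{lem:Newton}
Let $K$ be a positive integer, and let $\varepsilon$ be holomorphic with $|\varepsilon|\le M$ on $|t|<5K$. There is a polynomial $p$ such that
\[
 p(j)=\sum_{l=0}^{j-1}\varepsilon(l)\quad(j=0,1,\dots,K),\qquad |p(t)|\le4KM\quad(|t|\le K).
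\]
\end{lem}

\begin{proof}
With $\Delta$ the forward difference operator, take
\[
 p(t):=\sum_{k=0}^{K-1}\binom{t}{k+1}\Delta^k\varepsilon(0).
\]
Then $p(0)=0$, and $p(j+1)-p(j)=\sum_{k<K}\binom jk\Delta^k\varepsilon(0)=\varepsilon(j)$ for $0\le j<K$. Since
\[
 \Delta^k\varepsilon(0)=\int_{[0,1]^k}\varepsilon^{(k)}(s_1+\dots+s_k)\,ds,
\]
Cauchy's estimate gives $|\Delta^k\varepsilon(0)|\le k!\,M(4K)^{-k}$ for $k<K$. If $|t|\le K$, then $\bigl|\binom t{k+1}\bigr|\le(2K)^{k+1}/(k+1)!$. So the $k$th term of $p(t)$ has modulus at most $2KM\cdot2^{-k}$.
\end{proof}

Let $R$ be the rectangle $n_0/N\le\Re x\le n_1/N$, $|\Im x|\le\delta$.

\begin{lem}\label{lem:interp}
There are polynomials $P_N$, of size $O(1/N)$ uniformly on $R$, such that
\[
 A_n=B_N\exp\bigl(NF(x_n)+P_N(x_n)\bigr)\qquad(n_0\le n<n_1).
\]
\end{lem}

\begin{proof}
Let $K:=\lceil3\delta N\rceil$ and use the coordinate $t:=N(x-x_{n_0})$, in which $R$ lies in $|t|\le K$. By (a) and \eqref{eq:mid}, the function
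\[
 \varepsilon(t):=F'\bigl(x+\tfrac1{2N}\bigr)-N\Bigl(F\bigl(x+\tfrac1N\bigr)-F(x)\Bigr)
\]
is holomorphic and $O(N^{-2})$ on $|t|<5K$. Lemma~\ref{lem:Newton} gives a polynomial $p$ that is $O(1/N)$ on $R$. Since $A_{n+1}=A_n\exp F'\bigl(x_n+\frac1{2N}\bigr)$, telescoping yields
\[
 A_n=A_{n_0}\exp\bigl(NF(x_n)-NF(x_{n_0})+p(n-n_0)\bigr).
\]
Take for $P_N(x)$ the sum of $p(t)$ and the error term in Lemma~\ref{lem:term}.
\end{proof}

We can now evaluate the sum.

\begin{thm}\label{thm:asymp}
For each $u\in U$,
\[
 J_N=B_N\Bigl(\frac{\pi N}{\omega D}\Bigr)^{1/2}e^{NF(x_*)}\bigl(1+o(1)\bigr)+O(N).
\]
\end{thm}

\begin{proof}
Put $f(x):=\exp\bigl(NF(x)-NF(x_*)+P_N(x)\bigr)$, and write $x-x_*=a+bi$ with $a,b$ real. By (a) and Taylor's formula, $F(x)-F(x_*)$ differs from $-\frac{11}2(x-x_*)^2$ by at most $\frac12|x-x_*|^2$. Hence
\begin{equation}\label{eq:quad}
 |f(x)|\le2e^{N(-5a^2+6b^2)}\qquad(x\in R).
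\end{equation}
By (b), we have $|a|\ge2\delta/3$ on the vertical sides of $R$ and at the points $x_{n_0}$ and $x_{n_1-1}$. We note that \eqref{eq:quad} implies
\begin{equation}\label{eq:small}
 |f(x)|\le2e^{-\delta^2N}\qquad\text{if $x\in R$, $|a|\ge2\delta/3$ and $|b|\le\delta/4$.}
\end{equation}

First we discard the terms outside $R$. By (c), the sequence $|A_0|,\dots,|A_{n_0}|$ is first nonincreasing and then nondecreasing, while $|A_{n_1-1}|,\dots,|A_{N-1}|$ is nonincreasing. So every term with $n<n_0$ or $n\ge n_1$ is bounded by $1+|A_{n_0}|+|A_{n_1-1}|$. Lemma~\ref{lem:interp} and \eqref{eq:small} now give
\begin{equation}\label{eq:window}
 J_N=B_Ne^{NF(x_*)}\Bigl(\sum_{n_0\le n<n_1}f(x_n)+O\bigl(Ne^{-\delta^2N}\bigr)\Bigr)+O(N).
\end{equation}

Next we replace the sum with an integral. Let $C_+$ and $C_-$ be the upper and lower halves of $\partial R$, both oriented from $n_0/N$ to $n_1/N$. The poles of $(1+e^{-2\pi iNx})^{-1}$ in $R$ are the points $x_n$ with $n_0\le n<n_1$, each with residue $1/(2\pi iN)$. On $C_-$ write this function as $1-(1+e^{2\pi iNx})^{-1}$. The residue theorem gives
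\[
 \frac1N\sum_{n_0\le n<n_1}f(x_n)=\int_{n_0/N}^{n_1/N}f(x)\,dx-\sum_\pm\int_{C_\pm}\frac{f(x)\,dx}{1+e^{\mp2\pi iNx}}.
\]
On $C_\pm$ the denominator has modulus at least $\frac12e^{2\pi N|\Im x|}$; on the vertical sides it equals $1+e^{2\pi N|\Im x|}$. Throughout $R$, (b) gives
\[
 6b^2\le12(\Im x)^2+\tfrac34\delta^2\le|\Im x|+\delta^2 .
\]
On $\partial R$ either $5a^2\ge2\delta^2$ or $|\Im x|=\delta\ge2\delta^2$, so there $-5a^2+6b^2\le2|\Im x|-\delta^2$. By \eqref{eq:quad}, the integrals over $C_\pm$ are $O(e^{-\delta^2N})$.

Finally, move the remaining integral to the horizontal segment of $R$ through $x_*$. By \eqref{eq:small}, the two vertical pieces cost $O(e^{-\delta^2N})$. On the new segment put $x=x_*+s/\sqrt N$. The integrand is at most $2e^{-5s^2}$ in modulus by \eqref{eq:quad}, and it tends pointwise to $e^{F''(x_*)s^2/2}=e^{-\omega Ds^2}$. By dominated convergence,
\[
 \frac1{\sqrt N}\sum_{n_0\le n<n_1}f(x_n)\longrightarrow\int_{-\infty}^\infty e^{-\omega Ds^2}\,ds=\Bigl(\frac\pi{\omega D}\Bigr)^{1/2}.
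\]
Together with \eqref{eq:window}, this proves the theorem.
\end{proof}

\section{Proof of the main theorem}
Define
\[
 G(u):=\xi F(x_*)=-2i\bigl(\Lambda(\alpha+\theta)+\Lambda(\alpha-\theta)\bigr),\qquad H(u):=G(u)+\pi iu .
\]

\begin{lem}\label{lem:H}
The function $H$ satisfies \eqref{eq:H}.
\end{lem}

\begin{proof}
Since $\alpha$ is even and $\theta$ is odd in $u$, the function $G$ is even. Thus $H(-u)=H(u)-2\pi iu$. Also
\[
 H(0)=-4i\Lambda(5\pi/6)=4i\Lambda(\pi/6)=6i\Lambda(\pi/3)=i\Vol(S^3\setminus E),
\]
where the last two equalities are the duplication formula for $\Lambda$ and the classical value of the volume \cite{Mi}.

Put $\ell_\pm:=\log\bigl(2\sin(\alpha\pm\theta)\bigr)$. Then $\ell_++\ell_-=F'(x_*)=0$, so
\[
 G'(u)=2i\alpha'(u)(\ell_++\ell_-)+\ell_+-\ell_-=2\ell_+ .
\]
With $y:=e^{2i\alpha}$ we have $y^{\pm1}=(2\cosh u-1\mp iD)/2$. Hence $z=e^{-u}-y$ and $1-z=e^u-y^{-1}$, and therefore
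\[
 z(1-z)=2-ye^u-y^{-1}e^{-u}=4\sin^2(\alpha+\theta)=e^{2\ell_+}.
\]
Both $v/2$ and $2\ell_+$ vanish at $u=0$, so $G'=v/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H(\pm u)=G(u)\pm\pi iu$, formula \eqref{eq:main} restates Theorem~\ref{thm:asymp}. We have $\Re(G(u)/\xi)>0$ by (b), and
\begin{equation}\label{eq:sign}
 \Re\frac{\pi iu}{\xi}=\frac{2\pi^2\Re u}{|\xi|^2}.
\end{equation}
So if $\Re u>0$, the first exponential in \eqref{eq:main} dominates both the second one and the term $O(N)$. If $\Re u<0$, the second dominates. If $u=0$, we get $J_N\sim3^{-1/4}N^{3/2}e^{NH(0)/\xi}$. This proves (1) and (2).

Let $u\ne0$ be purely imaginary. Then $\theta/\omega=1-1/r$, and $\kappa:=\Re(G(u)/\xi)=\Re(H(u)/\xi)$ is positive. Theorem~\ref{thm:asymp} gives a constant $C>0$ with
\begin{equation}\label{eq:imag}
 |J_N|e^{-\kappa N}=\bigl(C+o(1)\bigr)\sqrt N\,|\sin(\pi N/r)|+O(Ne^{-\kappa N}).
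\end{equation}
If $u$ is Diophantine, then \eqref{eq:def} holds with $h=H(u)/\xi$. If not, there is a sequence of $N$ along which $\sin(\pi N/r)$, and hence \eqref{eq:imag}, decays faster than every power of $N$. Along this sequence $|\sin(\pi(N+1)/r)|\to|\sin(\pi/r)|>0$. The indices $N+1$ force $\Re h=\kappa$ in \eqref{eq:def}, and the indices $N$ rule this out. This proves (3).
\end{proof}

\section*{Appendix. Exceptional parameters}
We confirm that neither change to Statement~\ref{st:MY} can be avoided, even if one asks only for the ordinary limit of $(\log|J_N|)/N$.

If $\Re u<0$, then by Theorem~\ref{thm:main} and \eqref{eq:sign} this limit exceeds $\Re(H(u)/\xi)$ by $4\pi^2|\Re u|/|\xi|^2$. The failure can also be seen without any asymptotics. The polynomial \eqref{eq:Habiro} has real coefficients and is invariant under $q\mapsto q^{-1}$, so $|J_N|$ is an even function of real $u$. On the other hand, $H'(0)=\pi i$ and $H(0)=i\Vol(S^3\setminus E)$ imply that $\Re(H(u)/\xi)$ has derivative $1/2$ at $u=0$ along the real axis. So it is not even.

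For imaginary $u$, consider the real numbers $\beta$ with $|\sin\pi N\beta|<e^{-N^2}$ for infinitely many $N$. They form a dense $G_\delta$ set, which by Baire's theorem contains irrationals arbitrarily close to $1$. Take such a number as $1/r$, so that $u=2\pi i(r-1)\notin\pi i\Q$. By \eqref{eq:imag}, we have $J_N=O(N)$ along those $N$, while $(\log|J_{N+1}|)/(N+1)\to\kappa>0$. So the limit does not exist.

\end{document}
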